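# A Simpler Algorithm for Instance-Optimal Kernels in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a set $P$ of $n$ points in the plane and $\varepsilon\in(0,1)$, an *$\varepsilon$-kernel* is a subset of $P$ whose projection, in any direction, spans the middle $1-\varepsilon$ fraction of the projection of $P$. Agarwal and Har-Peled showed that a kernel of the minimum size $k$ can be found in $O(kn\log n)$ time, and Wang and Xue improved the bound to $O(n\log n)$. Both proofs use polarity, ray shooting in a simple polygon, an exchange argument that discards most candidate arcs, and an algorithm for circular-arc cover.

We give a short proof of the $O(kn\log n)$ bound that uses none of these. We run the greedy algorithm from all starting points at once, and show that one batched binary search advances all the runs by a step. A counting argument then yields an $O(n\log n)$-time implementation of the same algorithm.

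## 1. Introduction

Kernels, introduced by Agarwal, Har-Peled and Varadarajan [AHV04], are small subsets that stand in for a point set when approximating its width, diameter and other extent measures. For a finite set $X\subseteq\mathbb R^2$ and a unit vector $v$, let $I_v(X)$ be the smallest interval containing $\langle x,v\rangle$ for all $x\in X$. For an interval $J$, let $(1-\varepsilon)J$ be what remains after trimming a length of $(\varepsilon/2)|J|$ from each end. A set $C\subseteq P$ is an *$\varepsilon$-kernel* of $P$ if
$$I_v(C)\supseteq(1-\varepsilon)I_v(P)\qquad\text{for every unit vector } v .$$
Kernels of size $O(\varepsilon^{-1/2})$ always exist, but a given input may have much smaller ones. We write $k$ for the minimum size of an $\varepsilon$-kernel of $P$, and consider the problem of finding a kernel of that size.

**Related work.** Agarwal and Har-Peled [AH23] solved the problem in $O(kn\log n)$ time. They use polarity to turn it into covering the boundary of a star-shaped polygon by halfplanes, and then into covering a circle by arcs. There may be quadratically many arcs. An exchange argument shows that $O(kn)$ of them, selected using a greedy solution, suffice. These are computed with a ray-shooting structure [CG89, HS95] and passed to an algorithm for minimum circular-arc cover [LL84].

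Wang and Xue [WX24] keep this outline and prove that one well-chosen arc per input point suffices, which gives $O(n\log n)$ time. Building on their lemma, Liu and Wang [LW25] find a minimum hitting set for a finite family of halfplanes in $O(n\log n)$ time. (A kernel has to hit an infinite family.) Table 1 lists what the kernel algorithms rely on.

| Running time | Reference | Ingredients beyond sorting and convex hulls |
|---|---|---|
| $O(kn\log n)$ | [AH23] | polarity, greedy solution, exchange lemma, ray shooting, arc cover |
| $O(n\log n)$ | [WX24] | polarity, one-arc lemma, ray shooting, arc cover |
| $O(kn\log n)$ | Theorem 3.3 | greedy steps, binary search |
| $O(n\log n)$ | Theorem 4.3 | the same, and a counting lemma |

*Table 1: Algorithms for a minimum-size $\varepsilon$-kernel in the plane.*

**Our results.**

(A) **Optimal kernel.** Sections 2 and 3 contain a complete proof of the $O(kn\log n)$ bound, for every $\varepsilon\in(0,1)$ and with no general-position assumption. The key observation is that greedy runs that move in step never overtake one another. Consequently, all the arcs needed for the next step contain one common direction, the position of the leading run, and the arcs through one direction are easy to compute.

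(B) **Removing the factor $k$.** Section 4, which is not needed for (A), implements the same algorithm in $O(n\log n)$ time. This matches [WX24].

Several ingredients come from earlier work. The covering formulation and the cells of Section 2 are from [AH23]. That paper also runs the greedy algorithm from every arc through a fixed direction, and uses one greedy solution to decide which arcs to compute. The interleaving of greedy runs is classical; see, e.g., [ABOSY89]. Lemma 2.2 is an offline version of a subroutine of [LW25], with batching in place of fractional cascading. Our contribution is to show that, once the runs are synchronized, this subroutine alone solves the problem, and to add the counting argument of Section 4.

## 2. Preliminaries

We work in the real RAM and use two textbook facts [BCKO08]. The convex hull of $n$ points can be computed in $O(n\log n)$ time. The upper envelope of lines sorted by slope can be computed in linear time, by Graham's scan.

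If $P$ is collinear, then its one or two endpoints form an optimal kernel. So assume that $K=\operatorname{ch}(P)$ has nonempty interior.

**Covering angles.** For $\theta\in\mathbb R$, let $u_\theta=(\cos\theta,\sin\theta)$. Angles are *not* reduced modulo $2\pi$. An implementation stores an angle as a direction vector and a number of full turns, so no trigonometry is required. A point of $X$ is *extreme in $X$ at $\theta$* if it maximizes $\langle\cdot,u_\theta\rangle$ over $X$. For a vector $v$, put
$$t(v)=\Bigl(1-\frac\varepsilon2\Bigr)\max_{p\in P}\langle p,v\rangle+\frac\varepsilon2\,\min_{p\in P}\langle p,v\rangle .\tag{1}$$

**Definition 2.1.** A point $p\in\mathbb R^2$ *covers* the angle $\theta$ if $\langle p,u_\theta\rangle\ge t(u_\theta)$. An *arc* is a connected component of the set of angles covered by a point $p\in P$, and $p$ is its *owner*. The set of arcs containing $\theta$ is denoted by $\mathcal A(\theta)$.

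For a unit vector $v$, we have $(1-\varepsilon)I_v(P)=[-t(-v),\,t(v)]$. Therefore
$$C\subseteq P\text{ is an $\varepsilon$-kernel}\iff\text{every angle is covered by a point of }C.\tag{2}$$
The interval $[-t(-v),t(v)]$ has positive length, so no point covers both $\theta$ and $\theta+\pi$. Arcs are thus closed intervals of length less than $\pi$. Each point owns at most one arc of $\mathcal A(\theta)$. The set $\mathcal A(\theta)$ is nonempty, since a point extreme in $P$ at $\theta$ covers $\theta$.

**Cells.** Call $\theta$ a *breakpoint* if $u_\theta$ is orthogonal to an edge of $K$. A *cell* is the closed interval between two consecutive breakpoints. There are at most $2n$ cells per full turn, and each is shorter than $\pi$. Within a cell, the maximum and minimum in (1) are attained at fixed vertices $a$ and $b$ of $K$. We compute the cells of one turn in sorted order, together with these vertices, in $O(n\log n)$ time.

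Within a cell, $p$ covers $\theta$ if and only if $\langle p-z,u_\theta\rangle\ge0$, where $z=(1-\varepsilon/2)a+(\varepsilon/2)b$. This condition holds on a closed half-circle of directions, or everywhere if $p=z$. Hence, for $\alpha<\beta$ in one cell:

(i) If $p$ covers $\alpha$ and $\beta$, then it covers all of $[\alpha,\beta]$.

(ii) If $p$ covers $\alpha$ but not $\beta$, then its arc through $\alpha$ ends at the unique zero of $\langle p-z,u_\theta\rangle$ in $[\alpha,\beta)$. This zero can be found in constant time.

### 2.1. Computing the arcs through one angle

**Lemma 2.2.** *For any angle $\mu$, the set $\mathcal A(\mu)$ can be computed in $O(n\log n)$ time.*

*Proof.* We find the right endpoints; the left ones are symmetric. Choose coordinates in which $\mu=0$, and sort the points of $P$ that cover $0$ by $x$-coordinate. Let $b_1<\dots<b_N$ be the breakpoints in $(0,\pi)$, and put $b_0=0$ and $b_{N+1}=\pi$. The *index* of one of these points is the least $i$ for which it does not cover $b_i$. The index exists because the point does not cover $\pi$. By (i) and (ii), it determines the right endpoint in constant time.

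For $1\le i\le N$, a point covers $b_i$ if and only if it lies on or above the line
$$\ell_i:\quad x\cos b_i+y\sin b_i=t(u_{b_i}).$$
The slopes $-\cot b_i$ of these lines increase with $i$.

We find all the indices by one simultaneous binary search. A recursive call receives a range $[i,j]$, initially $[1,N+1]$, and the sorted list of the points whose index is in that range. If $i=j$, there is nothing to do. Otherwise, let $m=\lfloor(i+j)/2\rfloor$ and compute the upper envelope of $\ell_i,\dots,\ell_m$. The points strictly below it have their index in $[i,m]$, and the others in $[m+1,j]$. One left-to-right pass along the envelope and the list splits the list into these two sorted lists, and we recurse on both.

A call takes time linear in its number of points and lines. So each of the $O(\log n)$ levels of the recursion takes $O(n)$ time. ∎

## 3. Computing an optimal $\varepsilon$-kernel

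**Setup.** The *greedy step* from $\theta$ leads to
$$g(\theta)=\max\{\beta : [\alpha,\beta]\in\mathcal A(\theta)\}.$$
This is the largest $\beta$ such that a single point of $P$ covers $[\theta,\beta]$.

**Lemma 3.1.** *The function $g$ is nondecreasing. Furthermore, if $\mu=g(\theta)$, then for every $f\in[\theta,\mu]$,*
$$g(f)=\max\{\beta : [\alpha,\beta]\in\mathcal A(\mu),\ \alpha\le f\}.\tag{3}$$

*Proof.* Let $\mu=g(\theta)$ and $f\ge\theta$. If $f>\mu$, then $g(f)\ge f>\mu$. If $f\le\mu$, then the arc realizing $g(\theta)$ contains $f$, so again $g(f)\ge\mu$. This proves monotonicity.

For $f\in[\theta,\mu]$ we now have $f\le\mu\le g(f)$. The arc realizing $g(f)$ therefore contains $\mu$, and it appears in (3). Conversely, every arc appearing in (3) contains $f$, so it ends no later than $g(f)$. ∎

**The algorithm.** A *run* consists of a *start* $s$, a *front* $f$, and a list of points of $P$ that together cover $[s,f]$. The algorithm proceeds in rounds.

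(I) In round 1, create a run for each arc $[s,f]\in\mathcal A(0)$. Its list holds the owner of the arc.

(II) In each later round, advance every run: append to its list a point that covers $[f,g(f)]$, and replace $f$ by $g(f)$.

(III) Stop after the first round in which some run has $f-s\ge2\pi$, and return the points on its list.

**Correctness.**

**Lemma 3.2.** *The algorithm stops after exactly $k$ rounds and returns an $\varepsilon$-kernel of size $k$.*

*Proof.* If the algorithm stops after round $j$, then it returns at most $j$ points, and they form a kernel by (2). It therefore suffices to show that it stops within $k$ rounds.

Let $C$ be a kernel of size $k$. As $\theta$ makes a full turn, the vertices of $\operatorname{ch}(C)$ become extreme in $C$ one after another. So, for some $r\le k$, there are angles
$$\alpha_0\le0\le\alpha_1\le\dots\le\alpha_r=\alpha_0+2\pi$$
and points $c_1,\dots,c_r$ such that $c_i$ is extreme in $C$ throughout $[\alpha_{i-1},\alpha_i]$. Each angle of this interval is covered by some point of $C$, and hence by $c_i$. In particular, $g(\alpha_{i-1})\ge\alpha_i$.

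The run created for $c_1$ has start at most $\alpha_0$ and front at least $\alpha_1$. By induction and the monotonicity of $g$, its front after round $i$ is at least $\alpha_i$. The stopping condition thus holds by round $r$. ∎

**Running time.** Put $\mu_1=0$ and $\mu_{j+1}=g(\mu_j)$. After round $j$, all fronts lie in $[\mu_j,\mu_{j+1}]$, and the largest equals $\mu_{j+1}$. This holds for $j=1$ by the definition of $g$, and monotonicity carries it from each round to the next.

Round $j\ge2$ can therefore advance all the runs by applying (3) with $\theta=\mu_{j-1}$ and $\mu=\mu_j$. Compute $\mathcal A(\mu_j)$ by Lemma 2.2 and sort it by left endpoint. For each prefix of this order, record the arc that ends last. One binary search per run then gives $g(f)$ and the point to append. There are at most $n$ runs, so every round takes $O(n\log n)$ time.

For the worst-case size of $k$ we use, as [AH23] does, the following result [AHV04]. For every $\eta\in(0,1)$, there is a set $C\subseteq P$ of size $O(\eta^{-1/2})$ with $|I_v(C)|\ge(1-\eta)|I_v(P)|$ for all $v$. With $\eta=\varepsilon/2$, such a set is an $\varepsilon$-kernel, because $I_v(C)\subseteq I_v(P)$. This completes the proof of the theorem of Agarwal and Har-Peled.

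**Theorem 3.3.** *Given $n$ points in the plane and $\varepsilon\in(0,1)$, one can compute an $\varepsilon$-kernel of the minimum size $k$ in $O(kn\log n)$ time. Since $k=O(\varepsilon^{-1/2})$, this is always $O(\varepsilon^{-1/2}n\log n)$.*

**Remark.** The polar construction of [AH23] needs an origin that covers no angle. For a triangle and $\varepsilon\ge2/3$ there is no such point, since every point has a barycentric coordinate at most $1/3$. The proof above does not choose an origin, so large values of $\varepsilon$ need no separate treatment.

## 4. Removing the factor $k$

Round $j$ involves only the points that cover $\mu_j$ and the breakpoints on their arcs. We show that the numbers of both add up to $O(n)$ over all rounds, and that each round can avoid looking at most of the rest.

### 4.1. A point takes part in few rounds

For every $\theta$, some vertex of $K$ is extreme throughout $[\theta,\phi]$ for some $\phi>\theta$. Hence $g(\theta)>\theta$. After round $k-1$, the run with front $\mu_k$ has start at most $0$ and has not met the stopping condition. Therefore
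$$0=\mu_1<\mu_2<\dots<\mu_k<2\pi .$$

**Lemma 4.1.** *If a point $q\in K$ covers $\alpha$ and $\beta$, where $\alpha<\beta<\alpha+\pi$, then $g(g(\alpha))\ge\beta$.*

*Proof.* We first claim that if $p$ covers $\theta$ and is extreme in $P$ at $\phi$, where $|\phi-\theta|<\pi$, then $p$ covers all angles between $\theta$ and $\phi$. The unit vector of such an angle has the form $v+w$, where $v$ and $w$ are nonnegative multiples of $u_\theta$ and $u_\phi$, respectively. Since $p$ maximizes $\langle\cdot,w\rangle$ over $P$, replacing $v$ by $v+w$ adds at most $\langle p,w\rangle$ to both the maximum and the minimum in (1). Thus
$$t(v+w)\le t(v)+\langle p,w\rangle\le\langle p,v+w\rangle,$$
which proves the claim.

Let $\gamma=g(\alpha)$, and assume $\gamma<\beta$, as otherwise we are done. Choose $\phi\in(\gamma,\beta)$ and a point $p$ that is extreme in $P$ throughout $[\gamma,\phi]$. Then $\langle p-q,u_\phi\rangle\ge0$. As $u_\phi$ is a positive combination of $u_\alpha$ and $u_\beta$, at least one of $\langle p-q,u_\alpha\rangle$ and $\langle p-q,u_\beta\rangle$ is nonnegative. So $p$ covers $\alpha$ or $\beta$.

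If $p$ covered $\alpha$, then by the claim it would cover $[\alpha,\phi]$, contradicting $g(\alpha)<\phi$. So $p$ covers $\beta$, and by the claim it covers $[\gamma,\beta]$. Hence $g(\gamma)\ge\beta$. ∎

**Corollary 4.2.** *Each point of $K$ covers at most six of $\mu_1,\dots,\mu_k$.*

*Proof.* Suppose it covers $\mu_i<\mu_j$, both in $[0,\pi)$ or both in $[\pi,2\pi)$. Lemma 4.1 gives $\mu_j\le\mu_{i+2}$, so $j\le i+2$. Each of the two half-turns therefore contributes at most three angles. ∎

Let $n_j=|\mathcal A(\mu_j)|\ge1$, and let $N_j$ be the number of breakpoints in the union of the arcs of $\mathcal A(\mu_j)$. Corollary 4.2 bounds the sum of the $n_j$.

To bound the $N_j$, note that $N_1,N_2\le2n$. For $j\ge3$, no arc contains both $\mu_{j-2}$ and $\mu_j$, because $g(\mu_{j-2})<\mu_j$. So the arcs of $\mathcal A(\mu_j)$ lie in $(\mu_{j-2},\mu_{j+1}]\subseteq(0,3\pi)$, and any breakpoint belongs to at most three of these intervals. Altogether,
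$$\sum_{j=1}^k n_j\le6n\qquad\text{and}\qquad\sum_{j=1}^kN_j=O(n).\tag{4}$$

### 4.2. Implementing the rounds

**Finding the points that cover $\mu_j$.** Sort $P$ once by $x$-coordinate, in a fixed coordinate system. The points of $K$ that cover $\mu_j$ form a cap $D_j$, cut off from $K$ by a line. Locate the cell of $\mu_j$, and walk along the boundary of $K$ in both directions from its extreme vertex. This yields $D_j$ in $O(n_j+\log n)$ time. Then find, by binary search, the points of $P$ in the $x$-range of $D_j$, and test each of them.

If $p$ is tested in round $j$, then the vertical chord of $K$ through $p$ meets $D_j$. One of the two endpoints of this chord therefore covers $\mu_j$. By Corollary 4.2, $p$ is tested at most twelve times. This step takes $O(n\log n)$ time over all rounds.

**Computing their arcs.** In the proof of Lemma 2.2, with $\mu=\mu_j$, every index is at most $N_j+1$. We find a comparable bound by doubling. Try $m=1,2,4,\dots$ until $m>N$ or all $n_j$ points lie strictly below the upper envelope of $\ell_1,\dots,\ell_m$. The lines are read from the sorted array of cells as needed, so a trial takes $O(n_j+m)$ time. The final $m$ is at most $2(N_j+1)$.

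Now run the recursion on the range $[1,\min(m,N+1)]$, and treat the left endpoints in the same way. This computes $\mathcal A(\mu_j)$ in $O((n_j+N_j)\log n)$ time.

**Merging runs.** Two runs with equal fronts have equal fronts from then on. After each round, sort the runs by front, and for each front keep only one run with the smallest start. This changes neither the set of fronts nor the round in which the algorithm stops.

Every front after round $j$ is the right endpoint of an arc of $\mathcal A(\mu_j)$, so at most $n_j$ runs remain. Advancing and merging the runs in round $j\ge2$ thus takes $O((n_{j-1}+n_j)\log n)$ time.

Summing these costs with (4) gives the bound of Wang and Xue.

**Theorem 4.3.** *Given $n$ points in the plane and $\varepsilon\in(0,1)$, one can compute an $\varepsilon$-kernel of minimum size in $O(n\log n)$ time.*

## 5. Conclusions

An optimal planar kernel can be found by synchronized greedy runs, using only sorting, convex hulls and binary search. There is no need to decide in advance which arcs are useful, because in every round the leading run supplies a direction through which all the needed arcs pass.

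Lemma 4.1 relies on the form of the threshold (1), so Section 4 does not replace the algorithm of [WX24] for arbitrary star-shaped polygons. We have not treated the weak kernels and Hausdorff approximations that are also studied in [AH23]. It would be interesting to know whether synchronized runs give a subquadratic algorithm for weak kernels.
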